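\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\aaa}{{\bm a}}
\newcommand{\vv}{{\bm v}}
\newcommand{\ww}{{\bm w}}
\newcommand{\xx}{{\bm x}}
\newcommand{\one}{{\bm 1}}
\newcommand{\oP}{\overline{P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Quantitative strictness of the log-concavity of matroids]{Quantitative strictness of the log-concavity of generating polynomials of matroids}
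\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Murai--Nagaoka--Yazawa proved that the basis generating polynomial of a simple matroid is strictly log-concave on the positive orthant, and that so is the reduced independent set generating polynomial unless the matroid is uniform.
We strengthen both statements to explicit eigenvalue bounds, and we find, for every matroid, the exact order at which these eigenvalues degenerate near the boundary of the orthant.
At the point $(1,\dots,1)$, the smallest possible gap in the Hodge--Riemann relation of degree one, over simple matroids on $n$ elements, turns out to be $\exp(-\Theta(\log^2 n))$.
We also describe the kernel of the Hessian matrix of the basis generating polynomial on the boundary.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a matroid of rank $r$ on $[n]=\{1,\dots,n\}$, with set of bases $\calB(M)$ and set of independent sets $\calI(M)$, and write $x^I=\prod_{i\in I}x_i$.
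The \textit{basis generating polynomial} and the \textit{reduced independent set generating polynomial} of $M$ are
\[
f_M=\sum_{B\in\calB(M)}x^B,
\qquad
\oP_M=\Big(\frac{\partial}{\partial x_0}\Big)^{n-r}\sum_{I\in\calI(M)}x_0^{n-|I|}x^I .
\]
Both are log-concave on the positive orthant, by the work of Anari--Oveis Gharan--Vinzant \cite{AOV}, Anari--Liu--Oveis Gharan--Vinzant \cite{ALOVII,ALOVIII} and Br\"and\'en--Huh \cite{BH}.
Write $H_f$ for the Hessian matrix of $f$.
For a simple matroid of rank at least $2$, Murai--Nagaoka--Yazawa \cite[Theorem 1.1]{MNY} proved the following.
\begin{itemize}
\item[($*$)] $H_{f_M}|_{\xx=\aaa}$ has signature $(+,-,\dots,-)$ whenever $a_1,\dots,a_n>0$.
\item[($**$)] If $M$ is not uniform, then $H_{\oP_M}|_{\xx=\aaa}$ has signature $(+,-,\dots,-)$ whenever $a_0\geq0$ and $a_1,\dots,a_n>0$.
\end{itemize}

Our aim is to measure how far these matrices are from being singular.
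Let $\mu(f,\aaa)$ be the smallest eigenvalue of $-H_{\log f}|_{\xx=\aaa}$, and for $0<\rho\leq 1/n$ put
\begin{align*}
\mu_M(\rho)&=\min\{\mu(f_M,\aaa)\mid a_1+\dots+a_n=1,\ a_1,\dots,a_n\geq\rho\},\\
\overline\mu_M(\rho)&=\min\{\mu(\oP_M,\aaa)\mid a_0+\dots+a_n=1,\ a_0\geq0,\ a_1,\dots,a_n\geq\rho\}.
\end{align*}
Statements ($*$) and ($**$) say precisely that these numbers are positive (see Lemma \ref{lem:form}).
Throughout the paper, we set
\[
k=\min\{r,\ \lfloor\log_2n\rfloor+1\},
\]
and $\girth(M)$ is the size of a smallest circuit of $M$. Our first result is an explicit bound.

\begin{theorem}\label{thm:bound}
Let $M$ be a simple matroid on $[n]$ of rank $r\geq2$, and let $0<\rho\leq1/n$.
\begin{itemize}
\item[(i)] We have $\mu_M(\rho)\geq(2n)^{-4k}\rho^{k-2}$.
\item[(ii)] If $M$ is not uniform and $k'=\max\{k,\girth(M)\}$, then $\overline\mu_M(\rho)\geq(2n)^{-7k'}\rho^{k'-2}$.
\end{itemize}
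\end{theorem}

The exponents in (i) stay logarithmic in $n$ however large the rank is.
The correct power of $\rho$ can in fact be found for each individual matroid.
For a simple matroid $M$, let $d(M)$ be the least integer $d\geq0$ with the following property:
\begin{quote}
for every basis $B$, the indicator vectors of the parallel classes of the contractions $M/A$, where $A\subset B$ and $|A|=r-2-d$, together span $\R^n$.
\end{quote}
The value $d=r-2$ has this property, so $d(M)$ is well defined.
We write $\asymp$ when the ratio of the two sides lies, for all $0<\rho\leq1/n$, between positive constants depending only on $M$.

\begin{theorem}\label{thm:order}
Let $M$ be a simple matroid on $[n]$ of rank $r\geq2$.
\begin{itemize}
\item[(i)] We have $\mu_M(\rho)\asymp\rho^{d(M)}$.
\item[(ii)] If $M$ is not uniform, then $\overline\mu_M(\rho)\asymp\rho^{\max\{d(M),\,\girth(M)-2\}}$.
\item[(iii)] We have $d(M)\leq k-2$, with equality for all binary projective geometries.
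\end{itemize}
\end{theorem}

In particular, neither power of $\rho$ in Theorem \ref{thm:bound} can be lowered in general.
At the point $\one=(1,\dots,1)$ the Hessian matrix is a combinatorial object: its diagonal is zero, and its $(i,j)$ entry counts the bases containing $i$ and $j$.
Let $\lambda_2$ be the second largest eigenvalue of $H_{f_M}|_{\xx=\one}$, and define the \textit{gap} of $M$ by $\gamma(M)=-\lambda_2/|\calB(M)|$.
Here too our bound has the right order.

\begin{corollary}\label{cor:gap}
\begin{itemize}
\item[(i)] Every simple matroid $M$ on $[n]$ of rank $r\geq2$ satisfies $\gamma(M)\geq(2n)^{-5k}$.
\item[(ii)] For all sufficiently large $n$ and all $2\leq r\leq n/2$, there is a simple matroid $M$ on $[n]$ of rank $r$, representable over $\Q$, with $\gamma(M)\leq n^{-k/16}$.
\end{itemize}
Hence the minimum of $\gamma(M)$ over all simple matroids on $[n]$ of rank at least $2$ is $\exp(-\Theta(\log^2n))$.
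\end{corollary}

Thus the gap is never exponentially small, but it has no polynomial lower bound.
We have not tried to optimize the numerical constants in the exponents.

For graphic matroids, ($*$) goes back to Nagaoka--Yazawa \cite{NY}.
After \cite{MNY}, Chan--Pak \cite{CP} refined the log-concavity inequalities for independent sets and found their equality cases, and Yan \cite{Yan} determined the facets of the orthant on which the Hodge--Riemann relation of degree one survives.
Takahashi \cite{Ta} showed that the strong Lefschetz property of $f_M$ can fail in degree three, so ($*$) does not extend to all degrees.
Recently Ercan \cite[\S3.1]{Er} proved that the size of the gap, in a slightly different normalization, controls an improvement in the entropy contraction of random bases, and invoked ($*$) to see that this improvement is strict for simple matroids.
Corollary \ref{cor:gap} gives the worst-case order of this parameter (Remark \ref{rem:walk}).
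We know of no earlier determination of the order of $\mu_M$, $\overline\mu_M$ or the smallest gap.

Our proofs do not assume ($*$) or ($**$). They combine three known ideas.
The first is the induction on flats in the proof of \cite[Theorem 2.5]{MNY}.
The second is the trickle-down computation of Oppenheim \cite{Op}, applied to matroids in \cite{ALOVII}; see also the Bochner method of Shenfeld--van Handel \cite{SvH}.
The third, which is responsible for the logarithm, is the halving argument behind the partial identification method of Wigderson--Yehudayoff \cite{WY} in learning theory.

Section 2 shows that a vector can be detected in a contraction of logarithmic rank.
Section 3 compares a Lorentzian polynomial with its derivatives.
The results stated above are proved in Section 4.
In Section 5 we decide at which points of the boundary of the orthant ($*$) remains true.

\section{Matroids and their contractions}

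Our matroid terminology follows \cite{Ox}, and $\langle X\rangle$ denotes the closure of $X$.
Parallel classes contain no loops and may be singletons.
Thus, for an independent set $A$ of $M$, the parallel classes of $M/A$ are the sets
\[
K(A,e)=\langle A\cup\{e\}\rangle\setminus\langle A\rangle\qquad(e\notin\langle A\rangle).
\]
We write $\partial_i=\partial/\partial x_i$, $\partial_A=\prod_{i\in A}\partial_i$ and $\partial_\vv=\sum_iv_i\partial_i$.
For a vector $\vv$, we denote by $|\vv|$ its Euclidean norm and by $|\vv|_\infty$ its maximum norm, and we put $\vv(X)=\sum_{i\in X}v_i$.

Let $N$ be a matroid of rank $\ell$ on a subset $E$ of $[n]$. Define
\[
\|\vv\|_N=\sum_{K}|\vv(K)|,
\]
where $K$ runs over the parallel classes of $N$. If $\vv$ has a coordinate $v_0$, then it plays no role in $\|\vv\|_N$.
For $I\in\calI(N)$, define the linear form
\[
L_I(\vv)=(|E|-|I|)v_0+\vv(E\setminus\langle I\rangle).
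\]
Direct differentiation gives
\begin{align}
\oP_N&=\sum_{I\in\calI(N)}\frac{(|E|-|I|)!}{(\ell-|I|)!}\,x_0^{\ell-|I|}x^I,\label{eq:P}\\
\partial_\vv f_N&=\sum_{I\in\calI(N),\ |I|=\ell-1}\vv(E\setminus\langle I\rangle)\,x^I,\label{eq:df}\\
\partial_\vv\oP_N&=\sum_{I\in\calI(N),\ |I|\leq\ell-1}\frac{(|E|-|I|-1)!}{(\ell-|I|-1)!}\,L_I(\vv)\,x_0^{\ell-|I|-1}x^I.\label{eq:dP}
\end{align}

\begin{lemma}\label{lem:basic}
Let $M$ be a matroid on $[n]$ of rank $r$, and let $A\subset A'$ be independent sets.
\begin{itemize}
\item[(i)] We have $\partial_Af_M=f_{M/A}$.
\item[(ii)] If $2\leq\ell\leq r-|A|$ and $N$ is the truncation of $M/A$ to rank $\ell$, then $\partial_0^{r-\ell-|A|}\partial_A\oP_M=\oP_N$ and $\|\vv\|_N=\|\vv\|_{M/A}$.
\item[(iii)] Each parallel class of $M/A'$ is a union of parallel classes of $M/A$. In particular, $\|\vv\|_{M/A'}\leq\|\vv\|_{M/A}$.
\end{itemize}
\end{lemma}

\begin{proof}
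Part (i) is clear. Part (ii) follows from \eqref{eq:P} and the fact that truncation to rank at least $2$ preserves parallel classes.
For (iii), let $e\notin\langle A'\rangle$ and $e'\in K(A,e)$. Then $\langle A\cup\{e\}\rangle=\langle A\cup\{e'\}\rangle$, so $\langle A'\cup\{e\}\rangle=\langle A'\cup\{e'\}\rangle$ and $e'\in K(A',e)$.
\end{proof}

The next two lemmas recover $\|\vv\|_N$ from the coefficients of \eqref{eq:df} and \eqref{eq:dP}.
The first is a quantitative version of the argument in \cite[Theorem 2.5(i)]{MNY}.

\begin{lemma}\label{lem:cocircuit}
Let $N$ be a matroid of rank $\ell\geq2$ on $E\subset[n]$.
If $|\vv(C)|\leq c$ for every cocircuit $C$ of $N$, then $\|\vv\|_N\leq2n^2c$.
\end{lemma}

\begin{proof}
We show by induction on $j\geq1$ that $|\vv(E\setminus F)|\leq jc$ for each flat $F$ of rank $\ell-j$.
The case $j=1$ is the hypothesis. Let $j\geq2$, and let $G_1,\dots,G_m$ be the flats covering $F$.
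The sets $G_i\setminus F$ are the parallel classes of $N/F$, so they partition $E\setminus F$, and $m\geq j$. Hence
\[
(m-1)\,\vv(E\setminus F)=\sum_{i=1}^m\vv(E\setminus G_i),
\]
and $|\vv(E\setminus F)|\leq\frac{m}{m-1}(j-1)c\leq jc$.

A parallel class $K$ of $N$ has the form $G\setminus\langle\emptyset\rangle$ with $G$ a flat of rank one.
Therefore $|\vv(K)|=|\vv(E\setminus\langle\emptyset\rangle)-\vv(E\setminus G)|\leq2nc$. There are at most $n$ classes.
\end{proof}

\begin{lemma}\label{lem:LI}
Let $N$ be a matroid of rank $\ell\geq2$ on $E\subset[n]$ that has a dependent set of size at most $\ell$.
If $|L_I(\vv)|\leq c$ for all $I\in\calI(N)$ with $|I|\in\{\ell-2,\ell-1\}$, then $\max\{|v_0|,\|\vv\|_N\}\leq6n^4c$.
\end{lemma}

\begin{proof}
Take a circuit $C$ with $|C|\leq\ell$.
If $|C|=\ell$, let $I$ be obtained from $C$ by removing two elements.
Otherwise, remove one element from $C$ and extend the result to an independent set $I$ of size $\ell-2$.
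In both cases $N/I$ is not simple, so the number $s$ of its parallel classes is smaller than $m=|E|-|I|$.
Choose representatives $e_1,\dots,e_s$ of these classes. Then
\[
\sum_{j=1}^sL_{I\cup\{e_j\}}(\vv)=s(m-1)v_0+(s-1)\vv(E\setminus\langle I\rangle)=(m-s)v_0+(s-1)L_I(\vv),
\]
which gives $|v_0|\leq2nc$.
Every cocircuit has the form $E\setminus\langle J\rangle$ with $J$ independent of size $\ell-1$, and
$|\vv(E\setminus\langle J\rangle)|\leq|L_J(\vv)|+n|v_0|\leq3n^2c$. Now apply Lemma \ref{lem:cocircuit}.
\end{proof}

For a matroid $M$ on $[n]$ of rank $r$ and for $2\leq\ell\leq r$, put
\[
\theta_\ell(\vv)=\min_{B\in\calB(M)}\ \max_{A\subset B,\ |A|=r-\ell}\|\vv\|_{M/A}.
\]
By Lemma \ref{lem:basic}(iii), $\theta_\ell(\vv)$ is nondecreasing in $\ell$.
If $M$ is simple, the definition of $d(M)$ therefore reads
\begin{equation}\label{eq:d}
\theta_\ell(\vv)>0\text{ for all nonzero }\vv\in\R^n\quad\Longleftrightarrow\quad\ell\geq d(M)+2.
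\end{equation}

We come to the key combinatorial statement. Its proof carries the halving argument of \cite{WY} over from the coordinates of strings to the elements of a basis.

\begin{theorem}\label{thm:halving}
If $M$ is a simple matroid on $[n]$ of rank $r\geq2$, then
\[
\theta_k(\vv)\geq\tfrac12(2n)^{1-k}|\vv|_\infty\qquad\text{for all }\vv\in\R^n.
\]
\end{theorem}

\begin{proof}
Fix $\vv\neq0$ and a basis $B$. For $A\subsetneq B$ write $t(A)=r-1-|A|$.
Call a pair $(A,e)$ \textit{admissible} if
\[
A\subsetneq B,\qquad e\notin\langle A\rangle,\qquad|K(A,e)|\leq2^{-t(A)}n,
\]
and define its \textit{score} to be $(2n)^{t(A)}|v_e|$.
For an admissible pair we have $t(A)\leq r-1$ and $2^{t(A)}\leq n$, so $t(A)\leq k-1$.
As $M$ has no loops, every $e\in[n]$ lies outside $\langle B\setminus\{b\}\rangle$ for some $b\in B$, and then $(B\setminus\{b\},e)$ is admissible with score $|v_e|$.

Choose an admissible pair $(A,e)$ of maximal score, and put $K=K(A,e)$. By the above,
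\begin{equation}\label{eq:score}
(2n)^{k-1}|v_e|\geq|\vv|_\infty>0.
\end{equation}
We claim that $|v_{e'}|\leq|v_e|/(2n)$ for every $e'\in K\setminus\{e\}$.
The set $A\cup\{e,e'\}$ contains a unique circuit, and this circuit contains both $e$ and $e'$.
Since $M$ is simple, it also contains some $b\in A$. Put $A^-=A\setminus\{b\}$.
Then $A^-\cup\{e,e'\}$ is independent, so $K(A^-,e)$ and $K(A^-,e')$ are disjoint.
Both are contained in $K$ by Lemma \ref{lem:basic}(iii), so one of them has at most $|K|/2$ elements.
Hence $(A^-,e)$ or $(A^-,e')$ is admissible.
The first pair would have a larger score than $(A,e)$, so it is the second. Comparing its score with that of $(A,e)$ proves the claim.

The claim gives $|\vv(K)|\geq|v_e|/2$.
Since $|A|\geq r-k$, we can choose $A_0\subset A$ with $|A_0|=r-k$, and then $\|\vv\|_{M/A_0}\geq\|\vv\|_{M/A}\geq|v_e|/2$.
Together with \eqref{eq:score}, this proves the theorem.
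\end{proof}

\section{Lorentzian polynomials and their derivatives}

\subsection{Lorentzian polynomials}
We use the following form of the definition, which agrees with the original one by \cite[Theorems 2.16 and 2.30]{BH}.

\begin{definition}
A nonzero homogeneous polynomial $f$ of degree $r\geq2$ with nonnegative coefficients is \textit{Lorentzian} if, for every multi-index $\alpha$ with $|\alpha|\leq r-2$ and $\partial^\alpha f\neq0$, the Hessian matrix of $\partial^\alpha f$ has exactly one positive eigenvalue at each point of the positive orthant.
\end{definition}

Nonzero derivatives $\partial^\alpha f$ of degree at least $2$ are again Lorentzian.
By continuity, $H_f$ has at most one positive eigenvalue at each point of the closed orthant.
The only deep result we need is the following.

\begin{lemma}[\cite{AOV,ALOVII,ALOVIII,BH}]
If $M$ is a matroid of rank at least $2$, then $f_M$ and $\oP_M$ are Lorentzian.
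\end{lemma}

Fix a point $\aaa$ with nonnegative coordinates. When $f(\aaa)>0$, define the quadratic forms
\[
\calE_f(\vv)=\frac{(\partial_\vv f)(\aaa)^2}{f(\aaa)}-(\partial_\vv^2f)(\aaa),
\qquad
Q_f(\vv)=\frac{\calE_f(\vv)}{f(\aaa)}=-(\partial_\vv^2\log f)(\aaa).
\]
Thus $\mu(f,\aaa)$ is the minimum of $Q_f$ on the unit sphere. For the zero polynomial we set $\calE_0=Q_0=0$.

\begin{lemma}\label{lem:form}
Let $f$ be Lorentzian of degree $r$ with $f(\aaa)>0$, and let $H=H_f|_{\xx=\aaa}$.
\begin{itemize}
\item[(i)] The form $Q_f$ is positive semidefinite, and $Q_f(\vv)=0$ if and only if $H\vv=0$. In particular, $H$ has signature $(+,-,\dots,-)$ if and only if $\mu(f,\aaa)>0$.
\item[(ii)] The second largest eigenvalue of $H$ is at most $-f(\aaa)\mu(f,\aaa)$.
\item[(iii)] If $r=2$, then $(\partial_\vv\partial_if)^2\leq(\partial_if)(\aaa)^2\,Q_f(\vv)$ for every $i$.
\end{itemize}
\end{lemma}

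\begin{proof}
Euler's identity gives $H\aaa=(r-1)\nabla f(\aaa)$ and $\aaa^TH\aaa=r(r-1)f(\aaa)>0$.
So $V=\{\vv\mid(\partial_\vv f)(\aaa)=0\}$ is the $H$-orthogonal complement of $\aaa$, and $H$ is negative semidefinite on $V$.
For $\vv=s\aaa+\vv'$ with $\vv'\in V$, we have
\begin{equation}\label{eq:split}
\calE_f(\vv)=rs^2f(\aaa)-\vv'^TH\vv'.
\end{equation}
This proves (i). On the hyperplane $V$ we have $\vv^TH\vv=-f(\aaa)Q_f(\vv)$, so (ii) follows from the Courant--Fischer theorem.

Let $r=2$ and $\ww=t\aaa+\ww'$ with $\ww'\in V$. Then $\vv^TH\ww=2stf(\aaa)+\vv'^TH\ww'$.
By \eqref{eq:split} and the Cauchy--Schwarz inequality, $(\vv^TH\ww)^2\leq\calE_f(\vv)\calE_f(\ww)$.
If $\ww$ is the $i$th unit vector, then $\calE_f(\ww)\leq(\partial_if)(\aaa)^2/f(\aaa)$ because $\partial_i^2f\geq0$. This proves (iii).
\end{proof}

\subsection{Passing to derivatives}
In this subsection all coordinates of $\aaa$ are positive.
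The following lemma is a two-sided form of the trickle-down computation \cite{Op,ALOVII}. We give the proof in the form we need.

\begin{lemma}\label{lem:descent}
If $f$ is Lorentzian of degree $r$ and $0\leq j\leq r-2$, then
\[
\binom{r-2}{j}\calE_f(\vv)\leq\sum_{|\alpha|=j}\frac{\aaa^\alpha}{\alpha!}\,\calE_{\partial^\alpha f}(\vv)\leq\binom{r-1}{j}\calE_f(\vv).
\]
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. The general case follows by applying the case $j=1$ repeatedly and dividing by $j!$.
So let $j=1$. We may assume that every variable occurs in $f=\sum_\beta c_\beta\xx^\beta$.
Let $H$ and $V$ be as in the previous proof, and let $D$ be the diagonal matrix with entries $(\partial_if)(\aaa)/a_i>0$.
By Euler's identity,
\begin{equation}\label{eq:sum}
\sum_ia_i\,\calE_{\partial_if}(\vv)=\vv^THD^{-1}H\vv-(r-2)\,\vv^TH\vv.
\end{equation}
The operator $D^{-1}H$ is self-adjoint for the inner product $\vv^TD\ww$.
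The vector $\aaa$ is an eigenvector with eigenvalue $r-1$, and its orthogonal complement is $V$.
The eigenvalues on $V$ lie in $[-1,0]$, because $H$ is negative semidefinite on $V$ and
\[
\vv^T(H+D)\vv=\sum_\beta c_\beta\aaa^\beta\Big(\sum_i\frac{\beta_iv_i}{a_i}\Big)^2\geq0.
\]
Take an orthonormal eigenbasis containing a multiple of $\aaa$. It diagonalizes both $\calE_f$ and the form \eqref{eq:sum}.
On the multiple of $\aaa$, these two forms take the values $1$ and $r-1$.
On a basis vector in $V$ with eigenvalue $-\lambda$, they take the values $\lambda$ and $\lambda^2+(r-2)\lambda$.
Since $0\leq\lambda\leq1$, both inequalities follow.
\end{proof}

\begin{theorem}\label{thm:monomial}
Let $f$ be Lorentzian of degree $r$, and let $2\leq\ell\leq r$.
For every $\vv$ there is a monomial $\xx^\beta$ occurring in $f$ such that
\[
Q_{\partial^\alpha f}(\vv)\leq\binom{r-1}{\ell-1}Q_f(\vv)
\]
for all $\alpha\leq\beta$ with $|\alpha|=r-\ell$.
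\end{theorem}

\begin{proof}
Write $f=\sum_\beta c_\beta\xx^\beta$ and $\binom\beta\alpha=\prod_i\binom{\beta_i}{\alpha_i}$.
Since $\frac{\aaa^\alpha}{\alpha!}(\partial^\alpha f)(\aaa)=\sum_\beta c_\beta\aaa^\beta\binom\beta\alpha$, Lemma \ref{lem:descent} with $j=r-\ell$ gives
\[
\sum_\beta\frac{c_\beta\aaa^\beta}{f(\aaa)}\sum_{\alpha\leq\beta,\ |\alpha|=r-\ell}\binom\beta\alpha Q_{\partial^\alpha f}(\vv)\leq\binom{r-1}{\ell-1}Q_f(\vv).
\]
The weights $c_\beta\aaa^\beta/f(\aaa)$ add up to $1$, so for some $\beta$ with $c_\beta>0$ the inner sum is at most the right-hand side.
Its terms are nonnegative and $\binom\beta\alpha\geq1$.
\end{proof}

\section{Proof of main results}

We begin with an estimate which is efficient for matroids of small rank.

\begin{lemma}\label{lem:small}
Let $N$ be a matroid of rank $\ell\geq2$ on $E\subset[n]$.
Suppose that the coordinates of $\aaa$ are positive with sum at most $1$, and that $a_1,\dots,a_n\geq\rho>0$.
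\begin{itemize}
\item[(i)] We have $\rho^{\ell-2}\|\vv\|_N^2\leq4(\ell-1)n^4\,Q_{f_N}(\vv)$.
\item[(ii)] If $N$ has a dependent set of size at most $\ell$, then
\[
\rho^{\ell-2}\max\{|v_0|,\|\vv\|_N\}^2\leq36(\ell-1)n^{\ell+10}\,Q_{\oP_N}(\vv).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $G=f_N$ in case (i) and $G=\oP_N/(|E|-\ell)!$ in case (ii). Multiplying by a positive constant does not change $Q_G$.
Let $I$ be an independent set of size $\ell-2$, and put $q=\partial_IG$.
We keep a single term in Lemma \ref{lem:descent} with $j=\ell-2$, and then apply Lemma \ref{lem:form}(iii) to $q$.
For every variable $x_i$ occurring in $q$, this gives
\begin{equation}\label{eq:single}
(\ell-1)\,Q_G(\vv)\geq\rho^{\ell-2}\,\frac{q(\aaa)}{G(\aaa)}\left(\frac{(\partial_iq)(\vv)}{(\partial_iq)(\aaa)}\right)^2.
\end{equation}

(i) Here $q=f_{N/I}$. By the augmentation axiom, every basis of $N$ contains a basis of $N/I$.
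So $G\leq q\cdot(\sum_jx_j)^{\ell-2}$ coefficientwise, and $G(\aaa)\leq q(\aaa)$.
Any cocircuit $C$ of $N$ equals $E\setminus\langle I\cup\{i\}\rangle$ for a suitable $I$ and some $i\notin\langle I\rangle$, and then $\partial_iq=\sum_{j\in C}x_j$.
As $\aaa(C)\leq1$, inequality \eqref{eq:single} gives $\rho^{\ell-2}\vv(C)^2\leq(\ell-1)Q_G(\vv)$.
Lemma \ref{lem:cocircuit} finishes the proof.

(ii) Put $m=|E|-\ell+2\geq2$. By \eqref{eq:P},
\[
G=\sum_{J\in\calI(N)}\binom{|E|-|J|}{\ell-|J|}x_0^{\ell-|J|}x^J,
\qquad
q=\binom m2x_0^2+(m-1)x_0\sum_{j\in E\setminus\langle I\rangle}x_j+f_{N/I}.
\]
The monomial $x_0^{\ell-|J|}x^J$ is divisible by $x_0^2$ if $|J|\leq\ell-2$, by some $x_0x_j$ with $j\notin\langle I\rangle$ if $|J|=\ell-1$, and by a monomial of $f_{N/I}$ if $|J|=\ell$.
The coefficients of $G$ are at most $n^\ell$, and the nonzero coefficients of $q$ are at least $1$.
As in (i), we obtain $G(\aaa)\leq n^\ell q(\aaa)$.

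Moreover $\partial_0q=(m-1)L_I$, and $\partial_iq=L_{I\cup\{i\}}$ for $i\in E\setminus\langle I\rangle$.
Since $L_J(\aaa)\leq n$ for all $J$, letting $I$ and $i$ vary in \eqref{eq:single} gives
\[
\rho^{\ell-2}L_J(\vv)^2\leq(\ell-1)n^{\ell+2}Q_G(\vv)
\]
for all independent sets $J$ of size $\ell-2$ or $\ell-1$. Now apply Lemma \ref{lem:LI}.
\end{proof}

All the lower bounds in the introduction come from the next statement.

\begin{theorem}\label{thm:theta}
Let $M$ be a matroid on $[n]$ of rank $r$, let $2\leq\ell\leq r$, and let $\rho>0$.
\begin{itemize}
\item[(i)] If $a_1+\dots+a_n=1$ and $a_1,\dots,a_n\geq\rho$, then
\[
Q_{f_M}(\vv)\geq\frac{\rho^{\ell-2}}{4n^{\ell+3}}\,\theta_\ell(\vv)^2.
\]
\item[(ii)] If $M$ has a circuit of size at most $\ell$, and if $a_0+\dots+a_n=1$, $a_0\geq0$ and $a_1,\dots,a_n\geq\rho$, then
\[
Q_{\oP_M}(\vv)\geq\frac{\rho^{\ell-2}}{36n^{2\ell+9}}\max\{|v_0|,\theta_\ell(\vv)\}^2.
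\]
\end{itemize}
\end{theorem}

\begin{proof}
We will use the inequality $(\ell-1)\binom{r-1}{\ell-1}\leq n^{\ell-1}$.

(i) Theorem \ref{thm:monomial} provides a basis $B$ such that $Q_{f_{M/A}}(\vv)\leq\binom{r-1}{\ell-1}Q_{f_M}(\vv)$ for all $A\subset B$ of size $r-\ell$.
One of these sets $A$ satisfies $\|\vv\|_{M/A}\geq\theta_\ell(\vv)$. Apply Lemma \ref{lem:small}(i) to $N=M/A$.

(ii) We may assume that $a_0>0$. Indeed, we can replace $\aaa$ by $(1-\varepsilon)\aaa+(\varepsilon,0,\dots,0)$ and $\rho$ by $(1-\varepsilon)\rho$, and then let $\varepsilon\to0$.
Let $x_0^{r-|J|}x^J$ be the monomial of $\oP_M$ provided by Theorem \ref{thm:monomial}.
Extend $J$ to a basis $B$, and choose $A'\subset B$ of size $r-\ell$ with $\|\vv\|_{M/A'}\geq\theta_\ell(\vv)$.
Put $A=A'\cap J$. Then
\[
r-\ell-|A|=|A'\setminus J|\leq r-|J|,
\]
so the monomial $x_0^{r-\ell-|A|}x^A$, which has degree $r-\ell$, divides $x_0^{r-|J|}x^J$.
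Let $N$ be the truncation of $M/A$ to rank $\ell$. By Lemma \ref{lem:basic},
\[
Q_{\oP_N}(\vv)\leq\binom{r-1}{\ell-1}Q_{\oP_M}(\vv)
\qquad\text{and}\qquad
\|\vv\|_N\geq\theta_\ell(\vv).
\]
If $C$ is a circuit of $M$ of size at most $\ell$, then $C\setminus A$ is dependent in $N$.
Hence Lemma \ref{lem:small}(ii) applies to $N$ and gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
(i) By Theorem \ref{thm:halving}, Theorem \ref{thm:theta}(i) with $\ell=k$, and the inequality $|\vv|^2\leq n|\vv|_\infty^2$, we have
\[
\mu_M(\rho)\geq\frac{\rho^{k-2}}{16n^{k+4}(2n)^{2k-2}}\geq\frac{\rho^{k-2}}{(2n)^{3k+2}}.
\]
As $k\geq2$, we have $3k+2\leq4k$.

(ii) Since $M$ is simple and not uniform, $3\leq\girth(M)\leq r$, and so $3\leq k'\leq r$.
For $\vv\in\R^{n+1}$, Theorem \ref{thm:halving} and the inequality $\theta_{k'}\geq\theta_k$ give
$\max\{|v_0|,\theta_{k'}(\vv)\}\geq\frac12(2n)^{1-k'}|\vv|_\infty$. Also $|\vv|^2\leq2n|\vv|_\infty^2$.
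Theorem \ref{thm:theta}(ii) with $\ell=k'$ now yields
\[
\overline\mu_M(\rho)\geq\frac{\rho^{k'-2}}{144n^{2k'+9}(2n)^{2k'-1}}\geq\frac{\rho^{k'-2}}{(2n)^{4k'+8}},
\]
and $4k'+8\leq7k'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Write $d=d(M)$ and, if $M$ is not uniform, $g=\girth(M)$.
The function $\theta_\ell$ is continuous and positively homogeneous of degree one.
By \eqref{eq:d} and compactness, for each $\ell\geq d+2$ it is bounded below on $\R^n$ by a positive multiple of $|\vv|$.
The lower bounds in (i) and (ii) therefore follow from Theorem \ref{thm:theta}, with $\ell=d+2$ and $\ell=\max\{d+2,g\}$ respectively.
We turn to the upper bounds.

(i) If $d=0$, it suffices to note that $\mu_M(\rho)\leq\mu_M(1/n)$. Let $d\geq1$.
By \eqref{eq:d}, there are a basis $B$ and a unit vector $\vv$ such that $\|\vv\|_{M/A}=0$ for all $A\subset B$ of size $r-d-1$.
Let $I$ be an independent set with $|I|=r-1$ and $|I\setminus B|\leq d$. Then $I$ contains such a set $A$, so
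\[
|\vv([n]\setminus\langle I\rangle)|=\|\vv\|_{M/I}\leq\|\vv\|_{M/A}=0.
\]
By \eqref{eq:df}, every monomial of $\partial_\vv f_M$ involves at least $d+1$ variables outside $B$.
Consequently every monomial of $\partial_\vv^2f_M$ involves at least $d$ such variables.
Take $a_i=\rho$ for $i\notin B$ and $a_i=(1-(n-r)\rho)/r\geq1/n$ for $i\in B$.
Then $f_M(\aaa)\geq n^{-r}$, and hence $Q_{f_M}(\vv)=O(\rho^d)$.

(ii) Setting $x_0=0$ in $\oP_M$ gives $(n-r)!f_M$. So $\overline\mu_M(\rho)\leq\mu_M(\rho)=O(\rho^d)$.
Next take $\vv=(-1,1,\dots,1)$. Then $L_I(\vv)=-|\langle I\rangle\setminus I|$, which is zero when $|I|\leq g-2$.
By \eqref{eq:dP}, every monomial of $\partial_\vv\oP_M$ has degree at least $g-1$ in $x_1,\dots,x_n$, and so every monomial of $\partial_\vv^2\oP_M$ has degree at least $g-2$ in these variables.
At $\aaa=(1-n\rho,\rho,\dots,\rho)$, the value $\oP_M(\aaa)$ is bounded away from zero for $0\leq\rho\leq1/n$.
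Hence $Q_{\oP_M}(\vv)=O(\rho^{g-2})$, and the two upper bounds together prove (ii).

(iii) The inequality follows from Theorem \ref{thm:halving} and \eqref{eq:d}.
Let $M$ be the matroid of all nonzero vectors of $\mathbb F_2^r$, so that $n=2^r-1$ and $k=r$. There is nothing to prove for $r=2$, so let $r\geq3$.
Let $B$ be the standard basis, and define $v_y=(-1)^{y_1+\dots+y_r}$ for nonzero $y\in\mathbb F_2^r$.
For $b\in B$, the parallel classes of $M/b$ are the pairs $\{y,y+b\}$ with $y\neq0,b$, and $\vv$ sums to zero on each of them.
Thus $\theta_{r-1}(\vv)=0$, and $d(M)=r-2$ by \eqref{eq:d}.
\end{proof}

The upper bound in Theorem \ref{thm:order}(i) used very unequal coordinates.
To obtain a small gap at $\one$, we imitate a large coordinate by a line with many points.

\begin{lemma}\label{lem:cube}
Let $s\geq1$, $m_1,\dots,m_s\geq2$ and $p\geq0$ be integers.
There is a simple matroid $M$ of rank $2s+1+p$ on $2^s+m_1+\dots+m_s+p$ elements, representable over $\Q$, such that
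\[
\gamma(M)\leq\prod_{j=1}^s\frac{2^s}{m_j-1}.
\]
\end{lemma}

\begin{proof}
Let $u_0,u_1,\dots,u_s,w_1,\dots,w_s$ be a basis of $\Q^{2s+1}$, and put
\[
X=\Big\{u_0+\sum_{j=1}^s\epsilon_ju_j\ \Big|\ \epsilon\in\{0,1\}^s\Big\},
\qquad
Y_j=\{w_j+tu_j\mid t=1,\dots,m_j\}.
\]
The vectors in $X\cup Y_1\cup\dots\cup Y_s$ define a simple matroid $M_0$ of rank $2s+1$.
Let $M$ be obtained from $M_0$ by adding $p$ coloops.
Define $\vv$ to be $(-1)^{\epsilon_1+\dots+\epsilon_s}$ on $X$ and zero elsewhere. Then $|\vv|^2=2^s$ and $\vv\cdot\one=0$.

For $S\subset[s]$, let $h_S$ be the basis generating polynomial of the matroid on $X$ represented by the images of its vectors modulo $\mathrm{span}\{u_j\mid j\in S\}$.
A basis of $M_0$ contains one or two elements of each $Y_j$.
Sorting the bases by the set $S$ of those $j$ for which it contains two, we get
\begin{equation}\label{eq:cube}
f_{M_0}=\sum_{S\subset[s]}h_S\prod_{j\in S}\sigma_2(Y_j)\prod_{j\notin S}\sigma_1(Y_j),
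\end{equation}
where $\sigma_i(Y_j)$ is the $i$th elementary symmetric polynomial in the variables of $Y_j$.
If $j\in S$, then two vectors of $X$ that differ only in $\epsilon_j$ have the same image, while $\vv$ has opposite signs on them.
So $\partial_\vv h_S=0$ for $S\neq\emptyset$, and
\[
\partial_\vv f_{M_0}=(\partial_\vv h_\emptyset)\prod_{j=1}^s\sigma_1(Y_j).
\]
Replacing $\epsilon_1$ by $1-\epsilon_1$ is an automorphism of the matroid on $X$ which sends $\vv$ to $-\vv$. Hence $(\partial_\vv h_\emptyset)(\one)=0$.
Moreover
\[
|(\partial_\vv^2h_\emptyset)(\one)|\leq s(s+1)\binom{2^s}{s+1}\leq2^{s(s+1)}.
\]
The term $S=[s]$ of \eqref{eq:cube} shows that $f_{M_0}(\one)\geq\prod_jm_j(m_j-1)$.

Adding coloops changes none of the values $f_{M_0}(\one)$, $(\partial_\vv f_{M_0})(\one)$ and $(\partial_\vv^2f_{M_0})(\one)$.
So $H=H_{f_M}|_{\xx=\one}$ satisfies $\one^TH\one>0$, $\one^TH\vv=0$ and
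\[
\frac{\vv^TH\vv}{|\calB(M)|\,|\vv|^2}\geq-\frac{2^{s(s+1)}\prod_jm_j}{2^s\prod_jm_j(m_j-1)}=-\prod_{j=1}^s\frac{2^s}{m_j-1}.
\]
The Courant--Fischer theorem, applied to the plane spanned by $\one$ and $\vv$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
(i) By Lemma \ref{lem:form}(ii), homogeneity and Theorem \ref{thm:bound}(i),
\[
\gamma(M)\geq\mu(f_M,\one)=n^{-2}\mu_M(1/n)\geq(2n)^{-4k}n^{-k}\geq(2n)^{-5k}.
\]

(ii) For $r=2$, the uniform matroid $U_{2,n}$ has gap $1/\binom n2$. Let $r\geq3$, and put
\[
s=\min\Big\{\Big\lfloor\frac{r-1}2\Big\rfloor,\Big\lfloor\frac{\log_2n}2\Big\rfloor\Big\},
\qquad p=r-2s-1.
\]
Then $s\geq k/4$ and $2^s\leq\sqrt n$.
Choose $m_1,\dots,m_s$ as equal as possible with sum $n-p-2^s$, which is at least $n/2-\sqrt n$.
Since $s\leq\log_2n$, we have $m_j-1\geq n^{3/4}$ for all $j$ once $n$ exceeds an absolute constant.
The matroid of Lemma \ref{lem:cube} then has rank $r$, has $n$ elements, and satisfies $\gamma(M)\leq n^{-s/4}\leq n^{-k/16}$.

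The last assertion follows from (i) and from (ii) with $r=\lfloor n/2\rfloor$.
\end{proof}

\begin{remark}\label{rem:walk}
Let $M$ be simple, and let $b_i$ be the number of bases containing $i$.
Dividing the $i$th row of $H_{f_M}|_{\xx=\one}$ by $(r-1)b_i$ gives the transition matrix of the local random walk on the elements of $M$.
Its second largest eigenvalue is at most $0$ by \cite{ALOVII}. Call it $-\kappa$; this $\kappa$ is the best value of the parameter in \cite[\S3.1]{Er}.
A basis avoiding $i$ is one exchange away from a basis containing $i$, so $|\calB(M)|/n\leq b_i\leq|\calB(M)|$.
The Courant--Fischer theorem now gives
\[
\gamma(M)\leq(r-1)\kappa\leq n\gamma(M).
\]
Hence the smallest value of $\kappa$ over simple matroids on $[n]$ is also $\exp(-\Theta(\log^2n))$.
\end{remark}

\section{The boundary of the orthant}

Theorem \ref{thm:order} shows that ($*$) can fail when some coordinates of $\aaa$ vanish.
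The case of one vanishing coordinate was treated by Yan \cite{Yan}.
Lemma \ref{lem:descent} gives a criterion on faces of every dimension.

\begin{theorem}\label{thm:boundary}
Let $M$ be a matroid on $[n]$ of rank $r\geq2$. Let $\aaa\in\R^n_{\geq0}$, $S=\{i\mid a_i>0\}$ and $H=H_{f_M}|_{\xx=\aaa}$.
\begin{itemize}
\item[(i)] If $S$ spans $M$, then $H\vv=0$ if and only if $\|\vv\|_{M/I}=0$ for all independent sets $I\subset S$ of size $r-2$.
In particular, $H$ has signature $(+,-,\dots,-)$ if and only if the indicator vectors of the parallel classes of these matroids $M/I$ span $\R^n$.
\item[(ii)] If $S$ does not span $M$ and $r\geq3$, then $H$ is singular.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Since $S$ spans $M$, we have $f_{M/I}(\aaa)>0$ for every independent set $I$.
So Lemma \ref{lem:descent} with $j=r-2$ extends to $\aaa$ by continuity, and gives
\[
\calE_{f_M}(\vv)\leq\sum_{I\in\calI(M),\ I\subset S,\ |I|=r-2}\aaa^I\,\calE_{f_{M/I}}(\vv)\leq(r-1)\,\calE_{f_M}(\vv).
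\]
By Lemma \ref{lem:form}(i), $H\vv=0$ if and only if $H_{f_{M/I}}\vv=0$ for all $I$ in this sum.
The nonzero rows of the constant matrix $H_{f_{M/I}}$ are the indicator vectors of the cocircuits of $M/I$.
By Lemma \ref{lem:cocircuit}, and because cocircuits are unions of parallel classes, $H_{f_{M/I}}\vv=0$ is equivalent to $\|\vv\|_{M/I}=0$.
The statement on the signature follows from Lemma \ref{lem:form}(i).

(ii) The $(i,j)$ entry of $H$ can be nonzero only if $S\cup\{i,j\}$ spans $M$.
If $S=\emptyset$, then $H=0$. If $S\neq\emptyset$ and $\rank S\leq r-2$, then the rows indexed by $S$ are zero.
If $\rank S=r-1$, then $|S|\geq2$ and the principal submatrix indexed by $S$ is zero.
A nonsingular symmetric matrix with at most one positive eigenvalue has no totally isotropic plane, so $H$ is singular in this case too.
\end{proof}

Every spanning set contains a basis, and every basis is the support of some $\aaa$.
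Theorems \ref{thm:order}(i) and \ref{thm:boundary}(i) therefore give the following.

\begin{corollary}\label{cor:zero}
For a simple matroid $M$ of rank at least $2$, the following are equivalent.
\begin{itemize}
\item[(a)] $d(M)=0$.
\item[(b)] $\inf_\rho\mu_M(\rho)>0$, that is, $-H_{\log f_M}$ is uniformly positive definite on the open simplex.
\item[(c)] $H_{f_M}|_{\xx=\aaa}$ has signature $(+,-,\dots,-)$ for every $\aaa\in\R^n_{\geq0}$ with $f_M(\aaa)>0$.
\end{itemize}
\end{corollary}

\begin{example}
Simple regular matroids satisfy these conditions.
Indeed, let $u_1,\dots,u_n$ be the columns of a totally unimodular $r\times n$ matrix representing $M$, and put $U(\xx)=\sum_ix_iu_iu_i^T$.
Then $f_M=\det U(\xx)$ by the Cauchy--Binet formula.
If $\aaa\in\R^n_{\geq0}$ and $f_M(\aaa)>0$, then $U(\aaa)$ is positive definite and
\[
Q_{f_M}(\vv)=\tr\big((U(\aaa)^{-1}U(\vv))^2\big).
\]
This vanishes exactly when $U(\vv)=0$, a condition that does not depend on $\aaa$. By Theorem \ref{thm:bound}(i) it forces $\vv=0$, so (c) holds.

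In contrast, the Fano matroid has $d(M)=1$. Its Hessian matrix is singular at the indicator vector of the standard basis of $\mathbb F_2^3$, and the kernel contains the vector $\vv$ from the proof of Theorem \ref{thm:order}(iii).
\end{example}

The powers of $\rho$ in this paper are exact, but the powers of $n$ are determined only up to constant factors in the exponent.
For fixed $r\geq3$, Corollary \ref{cor:gap}(i) and Lemma \ref{lem:cube} place the smallest gap between constant multiples of $n^{-5r}$ and $n^{-\lfloor(r-1)/2\rfloor}$.

\begin{question}
For fixed $r$, what is the exact order in $n$ of the smallest gap of a simple matroid of rank $r$ on $[n]$?
When the rank is unrestricted, what is the best constant in the estimate $\exp(-\Theta(\log^2n))$?
\end{question}

\end{document}
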